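\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\T}{^{\top}}
\title{Extending Tardos's Theorem to\\ All Separable Convex Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Tardos's theorem solves a linear program in a number of operations that
depends only on the constraint matrix. Cui, Li and Miao proved the same for
separable convex quadratic objectives. We prove it for every finite separable
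convex objective, given oracles that evaluate the objective and minimize it
subject to linear \emph{equations}. For quadratics, the second oracle is
Gaussian elimination.

If the summands have polynomial growth, slightly stronger oracles give an
operation count that is also independent of the matrix. This class contains
convex polynomials, real powers, and all smooth strongly convex functions.

Without a minimization oracle, we solve piecewise quadratic programs exactly
with logarithmic dependence on the number of pieces. For arbitrary summands,
we find a point within $\varepsilon$ of an optimum using function values
alone. The number of values is logarithmic in the circuit imbalance of the
matrix, and this dependence is necessary. The results apply to multicommodity
flow with arbitrary convex congestion costs.
\end{abstract}

\section{Introduction}
Tardos~\cite{Tardos} showed that a linear program with an integer $r\times m$
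matrix $A$ of encoding length $\enc A$ can be solved in $\poly(r,m,\enc A)$
basic operations, meaning arithmetic operations and comparisons. Cui, Li and
Miao~\cite{CLM} obtained this bound for separable convex quadratic objectives.
The dependence on $A$ has since been removed for linear and convex quadratic
objectives~\cite{OpenAI,LTF}. This paper goes beyond quadratics.

We study
\begin{equation}\label{eq:problem}
 \min\{\Phi(x):x\in P\},\qquad P=\{x:Ax=b,\ x\ge0\},\qquad
 \Phi(x)=\sum_{e=1}^m f_e(x_e),
\end{equation}
where $A\in\R^{r\times m}$ and each $f_e:\R\to\R$ is convex. A pair $(x,\pi)$
with $x\in P$ is an optimal primal--dual pair if every $x_e$ minimizes
$f_e(y)-(A\T\pi)_ey$ over $y\ge0$.

A circuit of a matrix is a nonzero kernel vector of minimal support. Let
$\kappa\ge2$ be a given upper bound on the circuit imbalance of $A$, the
largest absolute ratio of two nonzero entries of a circuit. If $A$ is integer
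with entries bounded by $U$, Hadamard's inequality permits
$\kappa=\max(2,(rU)^r)$.

Already for cubic costs, no algorithm using only basic operations approximates
an optimum in strongly polynomial time~\cite{Hochbaum}. An exact algorithm
must therefore delegate the solution of nonlinear equations. Following
V\'egh~\cite{Vegh}, we use oracles.
\begin{itemize}
\item The \emph{evaluation oracle}, given $e$ and $y$, returns $f_e(y)$ and the
one-sided derivatives $f'_{e,\pm}(y)$. It also returns the largest intervals
starting and ending at $y$ on which $f_e$ is affine. This last part is trivial
when $f_e$ is affine or strictly convex.
\item The \emph{trial oracle}, given an index set $I$ and $v\in\R^I$, returns a
minimizer of $\Phi$ on the affine space $\{x:Ax=b,\ x_I=v\}$, or reports that
there is none. It is never given an inequality.
\end{itemize}

\begin{theorem}\label{thm:main}
For arbitrary convex $f_e$, problem~\eqref{eq:problem} can be solved with
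$\poly(r,m,\log\kappa)$ basic operations and oracle calls. For integer $A$ the
bound is $\poly(r,m,\enc A)$. The output is an optimal primal--dual pair, a
Farkas certificate, or a ray in $P$ along which $\Phi$ strictly decreases, in
which case no optimum exists. All but $m+1$ trial calls are searches on a line.
If the data are rational, and each oracle answer is rational with encoding
length polynomial in that of the input and the query, then all intermediate
encodings are polynomial.
\end{theorem}

For quadratics, both oracles are rational linear algebra, so
Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{CLM}.

Our second result removes $\kappa$ under a growth condition. For
differentiable $f_e$, put $\beta_e(y,h)=f_e(y+h)-f_e(y)-f'_e(y)h$. For an
integer $d\ge2$, say that $f_e$ has \emph{order $d$} if
\begin{equation}\label{eq:order}
 2^{-d}\theta^{1+1/d}\beta_e(y,h)\le\beta_e(y,\pm\theta h)\le
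 2^d\theta^d\beta_e(y,h)\qquad(y,h\in\R,\ \theta\ge1).
\end{equation}
Convex polynomials of degree $k$ have order $O(k)$, and $|y|^p$ with $p>1$ has
order $O(p+1/(p-1))$. A function with $\mu\le f''\le\Lambda\mu$ has order
$O(\log2\Lambda)$. The order is preserved by sums, positive multiples and
affine substitutions, so coefficients play no role.

Here we strengthen the oracles in two ways. A trial may add a term
$\sum_e\lambda_ex_e^2$, with $\lambda\ge0$, to $\Phi$. An evaluation may ask
for the interval $\{y:f_e(y)\le ay+a'\}$.

\begin{theorem}\label{thm:strong}
Suppose that every $f_e$ has a given order $d$. For every real matrix $A$,
problem~\eqref{eq:problem} can be solved exactly with $\poly(r,m,d)$ basic
operations on reals and calls to the strengthened oracles.
\end{theorem}

The third result uses no trial oracle.

\begin{theorem}\label{thm:notrial}
\leavevmode
\begin{enumerate}[label=(\alph*)]
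\item Let each $f_e$ be piecewise quadratic on $[0,\infty)$ with at most
$N\ge2$ pieces, and let a query return the $k$th piece. Then
\eqref{eq:problem} can be solved exactly with $\poly(r,m,\log N)$ basic
operations and queries, for every $A$.
\item Let each $x_e$ be restricted to a given closed interval of length at
most $B$, on which $f_e$ is convex and continuous. For $0<\varepsilon\le B$, a
feasible point within $\ell_\infty$ distance $\varepsilon$ of an optimum can be
found with $O(m^3\log(m\kappa B/\varepsilon))$ function values and
$\poly(r,m,\log(\kappa B/\varepsilon))$ basic operations.
\item For $\varepsilon<B/2$, every deterministic algorithm for (b) needs
$\log_3(\kappa B/(2\varepsilon))$ calls to the evaluation oracle in the worst
case, even if $r=1$ and $m=3$.
\end{enumerate}
\end{theorem}

Thus, unlike in linear programming, the dependence on $A$ cannot be removed
when the objective is known only through evaluations. With a trial oracle, one
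would like the generality of Theorem~\ref{thm:main} together with the bound of
Theorem~\ref{thm:strong}. We do not prove that combined statement.

\paragraph{Multicommodity congestion.}
Multicommodity flow has a formulation with a $\{0,\pm1\}$ matrix. Our bounds
for it therefore hold for arbitrary convex congestion costs and do not depend
on those costs (Corollary~\ref{cor:flow}).

\paragraph{Organization.}
Section~\ref{sec:tools} collects tools. Sections~\ref{sec:local},
\ref{sec:reveal} and~\ref{sec:strong} prove Theorems~\ref{thm:notrial},
\ref{thm:main} and~\ref{thm:strong}, respectively. Section~\ref{sec:flow}
treats flows, and Section~\ref{sec:discussion} describes what remains open.

\subsection{Technical overview}
The outer loop for Theorem~\ref{thm:main} comes from~\cite{CLM}. It constructs
a trial point, estimates its distance to an optimum, and solves a local problem
to reveal a positive coordinate. In~\cite{CLM}, the last two steps use
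quadratic coefficients. We replace both.

\paragraph{A local problem with exponentially many pieces.}
Interpolation on a grid of about $m\kappa B/\varepsilon$ points is accurate
enough, but gives an exponentially large LP. We solve it by repeatedly sampling
weighted quantiles of the pieces. Each round changes the weights on only one
index interval per coordinate, so they can be stored implicitly.

\paragraph{From line searches to a scale.}
We estimate the distance to an optimum by a Newton iteration over circuits.
Between steps, the slopes can increase in an arbitrary way. We show that their
monotonicity alone bounds the number of steps by $O(m^3\log^2(m\kappa))$.

\paragraph{Removing the matrix.}
For Theorem~\ref{thm:strong}, we extrapolate the widths of two level sets to
guess those of a much lower one. A valid guess lets one trial call double the
progress, measured on a logarithmic scale. An invalid guess is charged to a
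monotone potential. We also round each iterate to a minimizer on a face. Its
objective gap is then governed by one summand and one ratio of minors. Such
ratios occupy only polynomially many scales, which bounds the number of steps.

\subsection{Related work}
V\'egh~\cite{Vegh} treats network flows whose costs are linear or strictly
convex. Besides derivative and trial oracles, he assumes an error oracle that
solves a parametric negative cycle problem. Theorem~\ref{thm:main} allows
general matrices and convex functions and needs no error oracle. His framework
also admits infinite slopes at zero, which our exact algorithms do not.

Hochbaum and Shanthikumar~\cite{HS} solve the problem in
Theorem~\ref{thm:notrial}(b) in time polynomial in the largest subdeterminant
of $A$; see also~\cite{KM}. Our bound is polynomial in its logarithm.
Lemma~\ref{lem:prox} is a version of their proximity theorem.
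Chubanov~\cite{Chubanov} gives a polynomial algorithm for general $A$ that
approximates the optimal value.

Strongly polynomial linear programming is due to OpenAI~\cite{OpenAI}, with a
faster version by Li, Tang and Fang~\cite{LTF}. We use it as a subroutine. Convex
quadratic programming is also covered there (\cite[Corollary~6]{OpenAI}, as
reported in \cite[Section~3.1]{Elder}), so we claim no novelty for the
quadratic case of Theorem~\ref{thm:strong}. Counting polynomials to restrict
the sizes of minors, as in Lemma~\ref{lem:scales}, is also an idea
from~\cite{OpenAI}; see \cite[Section~4.2]{LTF}.

The reweighting method is Clarkson's~\cite{Clarkson}. Lemma~\ref{lem:newton}
draws on Radzik's analysis of Newton's method~\cite{Radzik} and on arc
fixing~\cite{GT}. The widths of level sets are the analogue of the max central
path~\cite{ADLNV}. Descent to a face minimizer is Wolfe's minor
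cycle~\cite{Wolfe}. The lower bound uses a resisting oracle~\cite{NY}.

\section{Structural tools and preprocessing}\label{sec:tools}
We use the following algorithms. On rational input, each keeps its intermediate
encodings polynomial.
\begin{enumerate}[label=(\roman*)]
\item An LP with real data can be solved, with primal and dual certificates, in
a number of basic operations polynomial in its dimensions
\cite{OpenAI}, \cite[Theorem~1]{LTF}. Elimination turns optimal solutions into
basic ones. For integer $A$, Tardos's algorithm suffices for
Theorems~\ref{thm:main} and~\ref{thm:notrial}(b).
\item A convex quadratic program can be solved exactly in strongly polynomial
time~\cite[Corollary~6]{OpenAI}. This is used only for
Theorem~\ref{thm:notrial}(a). Substituting \cite[Theorem~1.1]{CLM} gives the
bound $\poly(r,m,\enc A,\log N)$ there for integer $A$.
\end{enumerate}
After one feasibility LP and the deletion of dependent rows, we may assume that
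$P\ne\varnothing$ and that $A$ has full row rank. Logarithms are binary. Put
$G=m\kappa$.

\subsection{Circuits and exchange}
Every vector $v$ in the kernel of a matrix has a \emph{conformal
decomposition}~\cite{Rockafellar}. This expresses $v$ as a sum of circuits,
each lying coordinatewise between $0$ and $v$, whose number is at most the
dimension of the kernel. If a circuit of $A$ has a nonzero entry of absolute
value at most $\delta$, then its $\ell_\infty$ norm is at most $\kappa\delta$.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $Ax=Az$ and let $J$ be an index set. There is $h\in\ker A$ with $h_J=0$,
\[
 \norm{z-x-h}\le G\norm{(z-x)_J},\qquad
 \Phi(x+h)+\Phi(z-h)\le\Phi(x)+\Phi(z).
\]
\end{lemma}
\begin{proof}
Decompose $z-x$ conformally, and let $h$ be the sum of the circuits that vanish
on $J$. Each of the at most $m$ other circuits has norm at most
$\kappa\norm{(z-x)_J}$. The numbers $x_e+h_e$ and $z_e-h_e$ lie between $x_e$
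and $z_e$ and have the same sum. Convexity of each $f_e$ gives the second
inequality.
\end{proof}

\section{A local solver via reweighting}\label{sec:local}
In this section $x_e$ ranges over an interval $[l_e,u_e]$, with $l_e$ finite
and $l_e<u_e\le\infty$, and we minimize $\Phi$ subject to $Ax=b$. One LP checks
feasibility.

\begin{proposition}\label{prop:pieces}
Suppose that each $f_e$ is convex and has at most $N\ge2$ quadratic pieces. An
optimal pair or an unbounded ray can be found in at most $8m\log N+1$ rounds.
A round queries $O(m^2)$ pieces, solves one separable convex quadratic program
and $m$ LPs, and performs $\poly(m,\log N)$ further operations. These programs
have $O(m^2)$ variables, and their matrices consist of copies of columns of $A$
and unit entries. If all pieces are affine, they are all LPs.
\end{proposition}

\paragraph{Models.}
Let $\varphi_{e,k}$ agree with $f_e$ on piece $k$ and continue affinely, with
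the end slopes of that piece. For a set $S_e$ of pieces, put
$f_e^S=\max_{k\in S_e}\varphi_{e,k}$ and $\Phi^S=\sum_ef^S_e$. Then
$f_e^S\le f_e$, with equality on the pieces of $S_e$. Convexity also gives
\begin{equation}\label{eq:shield}
 \varphi_{e,k}(y)\le\varphi_{e,k'}(y)
 \quad\text{if piece $k'$ lies between piece $k$ and the point $y$.}
\end{equation}

The function $f_e^S$ has $O(|S_e|)$ pieces. With one bounded variable per
piece, minimizing $\Phi^S$ is a separable quadratic program. An optimal dual
$\pi$ describes its optimal set: this set is given by $Ax=b$ and the conditions
that $x_e$ minimize $f_e^S(y)-(A\T\pi)_ey$, which are interval constraints.
Hence $m$ LPs find the lexicographically smallest optimum.

\paragraph{Reweighting.}
Initially every piece has weight one. Let $W_e$ be the total weight of the
pieces of $f_e$. A round consists of three steps.
\begin{enumerate}
\item Let $S_e$ contain the first piece and, for $i=1,\dots,4m$, the first
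piece at which the cumulative weight reaches $iW_e/(4m)$. Then $S_e$ contains
the last piece, and each run of unselected pieces weighs less than $W_e/(4m)$.
\item Compute the lexicographically smallest optimum $x$ of $\Phi^S$. If every
$x_e$ lies in a selected piece, return $x$ and the dual solution.
\item For each $e$ with $x_e$ in no selected piece, double the weights on the
maximal run of unselected pieces that contains $x_e$.
\end{enumerate}
We store the weights as a list of doubled index intervals and find the
quantiles by binary search.

\begin{proof}[Proof of Proposition~\ref{prop:pieces}]
Since the last piece is selected, $f_e-f_e^S$ is bounded. So an unbounded ray
of a model is one for $\Phi$. Otherwise $\Phi$ is bounded below and, being
piecewise quadratic, attains its minimum. A pair returned in step~2 is optimal,
because $f_e^S\le f_e$ with equality at $x_e$.

Let $x^*$ be the lexicographically smallest optimum of $\Phi$. Let $K_e$
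consist of the one or two pieces containing $x_e^*$. We claim that step~3
always doubles a piece in some $K_e$.

Suppose not. Then~\eqref{eq:shield} gives $\Phi^K(x)\le\Phi^S(x)$. In
lexicographic order,
\[
 (\Phi^K(x),x)\le(\Phi^S(x),x)\le(\Phi^S(x^*),x^*)\le(\Phi(x^*),x^*)
 =(\Phi^K(x^*),x^*).
\]
The convex function $\Phi^K$ agrees with $\Phi$ near $x^*$. If $x\ne x^*$,
points of the segment $[x^*,x]$ close to $x^*$ would contradict the choice of
$x^*$. So $x=x^*$. But then step~3 doubles a piece containing some $x_e^*$,
which proves the claim.

After $T$ executions of step~3, one of at most $2m$ pieces has weight at least
$2^{T/(2m)}$. On the other hand, $W_e\le N(1+1/(4m))^T$ for all $e$. Hence
$T\le8m\log N$.
\end{proof}

This proves Theorem~\ref{thm:notrial}(a).

\paragraph{Proximity.}
Now let the intervals be bounded. Let $\hat\Phi$ be obtained by interpolating
each $f_e$ linearly on a grid whose cells have length at most $\delta$.

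\begin{lemma}\label{lem:prox}
Every optimum $\hat x$ of $\hat\Phi$ is within distance $G\delta$ of an
optimum of $\Phi$.
\end{lemma}
\begin{proof}
Let $z$ be an optimum of $\Phi$ nearest to $\hat x$ in $\ell_1$, and decompose
$z-\hat x$ conformally. Suppose that all nonzero entries of one circuit $h$
exceed $\delta$ in absolute value. For small $\eta>0$, the coordinate
$\hat x_e+\eta h_e$ moves within one cell, while $z_e-\eta h_e$ moves beyond
that cell in the direction of $h_e$. By convexity,
\[
 \Phi(z)-\Phi(z-\eta h)\ge\hat\Phi(\hat x+\eta h)-\hat\Phi(\hat x)\ge0.
\]
Thus $z-\eta h$ is a nearer optimum, a contradiction. So every circuit has norm
at most $\kappa\delta$.
\end{proof}

Apply Proposition~\ref{prop:pieces} to the interpolant with $N$ equal cells per
coordinate, where $N$ is the least power of two that is at least
$GB/\varepsilon$. Each piece costs two function values. This proves
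Theorem~\ref{thm:notrial}(b).

\paragraph{The lower bound.}
For Theorem~\ref{thm:notrial}(c), take $x\in[0,B]^3$, $f_3=0$, and the equation
\[
 x_3=B/2+\kappa(x_1-x_2).
\]
Its circuit imbalance is $\kappa$. An adversary maintains a piecewise linear
convex function $f=f_1=f_2$ whose set of minimizers is an interval $I$.
Initially $I=[0,B]$ and $f$ is the distance to $I$.

On a query at $y$, the adversary chooses a closed interval $I'$ of length
$|I|/3$ in the interior of $I$, with $y\notin I'$. It lowers $f$ on $I$ so that
$f$ is constant on $I'$ and affine on the two remaining parts. A small enough
change preserves convexity and all earlier answers. It then replaces $I$ by
$I'$ and answers the query.

After $T$ queries, $|I|=3^{-T}B$. A last change of this kind gives $f_1$ and
$f_2$ any prescribed unique minimizers in the interior of $I$. Their difference
can be either of $\pm\min(|I|/2,B/(2\kappa))$. The two resulting optimal values
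of $x_3$ differ by $\min(\kappa|I|,B)$. This must be at most $2\varepsilon$, so
$3^T\ge\kappa B/(2\varepsilon)$.\qed

\section{Coordinate revelation and recovery}\label{sec:reveal}
For an index set $F$ with complement $J$, put
\[
 P_F=\{x:Ax=b,\ x_J\ge0\},\qquad \rho(x)=\max_{j\in J}x_j,
\]
where an empty maximum is zero. A \emph{relaxed optimum} is a minimizer of
$\Phi$ on $P_F$. We start with $F=\varnothing$. Whenever $F\ne\varnothing$, the
following invariant will hold: problem~\eqref{eq:problem} has an optimum, and
its value is also the minimum on $P_F$.

\subsection{The trial point}
Solve the LP $\alpha=\min\{\rho(x):x\in P_F\}$, and let $v$ be the $J$-part of
a basic optimal solution. Let $t$ be the answer of the trial oracle for
$x_J=v$. Then $t\in P_F$ and $\rho(t)=\alpha$.

Such a minimizer exists. For $F=\varnothing$ the affine space is a point.
Otherwise, apply Lemma~\ref{lem:exchange} to any $x$ in the affine space and a
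relaxed optimum $z$. Since $z-h\in P_F$, we get $\Phi(x+h)\le\Phi(x)$. The
point $x+h$ lies in the affine space, within distance $G\norm{z_J-v}$ of $z$.
So it suffices to minimize over a compact set.

\subsection{Descent along circuits}
For $\Delta\ge0$, define the slopes
\[
 g_e^+(\Delta)=f'_{e,+}(t_e+\Delta),\qquad
 g_e^-(\Delta)=-f'_{e,-}(t_e-\Delta).
\]
They are nondecreasing in $\Delta$. Consider the LP in
$w=(w^+,w^-)\in\R^m\times\R^F$:
\begin{equation}\label{eq:descent}
 \min\{g^+(\Delta)\T w^++g_F^-(\Delta)\T w^-:\
 Aw^+=A_Fw^-,\ \mathbf 1\T w=1,\ w\ge0\}.
\end{equation}
A vertex is either a pair $w_e^+=w_e^-=1/2$, whose cost is nonnegative, or
represents a circuit $h=w^+-w^-$ of $A$ with $h_J\ge0$. In both cases, its
nonzero entries are at least $1/G$.

Starting with $\Delta=0$, repeat the following step. If~\eqref{eq:descent} is
infeasible or has nonnegative value, stop. Otherwise take an optimal vertex,
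and scale its circuit to $\norm h=1$. Replace $\Delta$ by the least minimizer
of $\phi(\lambda)=\Phi(t+\lambda h)$.

The line $t+\R h$ is obtained by fixing the coordinates outside the support of
$h$, so one trial call returns a minimizer of $\phi$ if there is one. If the
left derivative there is zero, the least minimizer is found by intersecting the
affine intervals of the summands. We record three facts.
\begin{enumerate}[label=(D\arabic*)]
\item We have $\phi'_+(0)<0$, since the slopes at $0$ are at most those at
$\Delta$. If $\phi$ has no minimizer, it is strictly decreasing.
\item At the new $\Delta$, the chosen vertex has nonnegative cost. Indeed,
$|h_e|\le1$ makes this cost at least a positive multiple of
$\phi'_+(\Delta)\ge0$. In particular, $\Delta$ increases.
\item If $z$ is a relaxed optimum, then $\phi$ has a minimizer, and the new
$\Delta$ is at most $\kappa\norm{z-t}$. Indeed, at $\lambda=\kappa\norm{z-t}$
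every moving coordinate has reached or passed $z_e$. Hence $\phi'_+(\lambda)$
is at least the directional derivative of $\Phi$ at $z$ along $h$, which is
nonnegative.
\end{enumerate}
By (D3) and the invariant, a line search can fail only when $F=\varnothing$ and
no optimum exists. In that case we return the ray $t+\R_{\ge0}h$.

\begin{lemma}\label{lem:newton}
The descent procedure takes $O(m^3\log^2G)$ steps.
\end{lemma}
\begin{proof}
Let $n\le2m$ be the number of variables in~\eqref{eq:descent}. In step $k$, let
$g^k$ be the cost vector, $w^k$ the chosen vertex, and $-\epsilon_k<0$ its
cost. Then $g^k\le g^{k+1}$, the sequence $\epsilon_k$ is nonincreasing, and
$(g^{k+1})\T w^k\ge0$ by (D2).

Call a variable \emph{alive} in step $k$ if it is positive in some vertex of
negative cost. The set of alive variables only shrinks. So the steps form at
most $n$ phases in which this set is constant.

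Fix a phase, with last step $q$, and put $\epsilon=\epsilon_q$. By LP duality,
we can subtract one combination of the homogeneous equations from all $g^k$ so
that $g^q\ge-\epsilon\mathbf 1$. This changes no vertex cost. An alive variable
$j$ is at least $1/G$ in a vertex of negative cost, so $g^q_j<G\epsilon$. For
$k<q$ in the phase, $(g^{k+1})\T w^k\ge0$ and $g^{k+1}\le g^q$ therefore give
\[
 g_j^{k+1}\ge-G^2\epsilon\qquad\text{whenever }w_j^k>0.
\]
One such $j$ has $g_j^k\le-\epsilon_k$. Thus, if $\epsilon_k>G^2\epsilon$, some
cost crosses the level $-G^2\epsilon$ from below. This happens at most $n$
times.

Split the other steps of the phase into $O(\log G)$ groups, so that
$\epsilon_k>\epsilon_a/2$ throughout a group with first step $a$. Within a
group, put $\delta^k=g^k-g^a\ge0$. Every vertex costs at least $-\epsilon_a$
under $g^a$, so
\[
 (\delta^k)\T w^k<\epsilon_a/2,\qquad
 (\delta^{k+1}-\delta^k)\T w^k>\epsilon_a/2.
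\]
Choose $j$ with $(\delta_j^{k+1}-\delta_j^k)w_j^k>\epsilon_a/(2n)$. Then
\[
 \delta_j^k<G\epsilon_a/2,\qquad
 \delta_j^{k+1}>\max\{\epsilon_a/(2n),\ (1+1/n)\delta_j^k\}.
\]
So each $j$ is chosen $O(n\log(nG))$ times, and a group has $O(m^2\log G)$
steps.
\end{proof}

\subsection{Coverage and progress}
Let $\Delta$ be the final value, and put $E=\max(\alpha,\Delta)$.

\begin{lemma}[Covering bound]\label{lem:cover}
A relaxed optimum exists within distance $GE$ of $t$.
\end{lemma}
\begin{proof}
Take $x\in P_F$ and a conformal decomposition $x-t=\sum_ih^i$. Put
\[
 \theta_i=\min(1,\kappa E/\norm{h^i}),\qquad x'=t+\sum_i\theta_ih^i.
\]
Then $x'\in P_F$ and $\norm{x'-t}\le GE$.

If $\theta_i<1$, every nonzero entry of $h^i$ exceeds $E$ in absolute value. A
negative entry in $J$ would have absolute value at most $\alpha$, so
$h^i_J\ge0$. Hence $h^i$ has nonnegative cost in~\eqref{eq:descent}. Moreover,
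$|x'_e-t_e|\ge E\ge\Delta$ on the support of $h^i$. On the way from $x'_e$ to
$x_e$, the slope of $f_e$ is therefore at least the corresponding
$g^\pm_e(\Delta)$. Summing over $e$ bounds $\Phi(x)-\Phi(x')$ from below by
the total cost of the circuits $(1-\theta_i)h^i$, which is nonnegative.
Compactness finishes the proof.
\end{proof}

\begin{lemma}[Progress bound]\label{lem:progress}
Every relaxed optimum $z$ satisfies $E\le\kappa G\rho(z)$.
\end{lemma}
\begin{proof}
We have $\alpha\le\rho(z)$, and so $\norm{(z-t)_J}\le\rho(z)$. Apply
Lemma~\ref{lem:exchange} to $t$ and $z$. The definition of $t$ gives
$\Phi(t+h)\ge\Phi(t)$. Hence $z-h$ is a relaxed optimum within distance
$G\rho(z)$ of $t$. Now use (D3).
\end{proof}

\subsection{Revelation and recovery}
Suppose that $E>0$, and put $\varepsilon=E/(3\kappa G)$. Apply
Theorem~\ref{thm:notrial}(b) to the points of $P_F$ within distance $GE$ of
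$t$. By Lemma~\ref{lem:cover}, the output $x$ is within $\varepsilon$ of a
relaxed optimum $z$. Add to $F$ every $j\in J$ with $x_j>\varepsilon$.

Lemma~\ref{lem:progress} gives $\rho(z)\ge3\varepsilon$, so $F$ grows. Each
added index has $z_j>0$. By convexity, $z$ remains optimal when those
constraints are dropped, and the invariant holds for the new $F$. When $J$ is
empty, Lemma~\ref{lem:progress} forces $E=0$. So we reach $E=0$ within $m+1$
iterations.

If $E=0$, then $t_J=0$, and $t$ is a relaxed optimum. Since the descent stopped
at $\Delta=0$, Farkas's lemma gives $\pi$ such that $p=A\T\pi$ satisfies
\[
 p_e\le f'_{e,+}(t_e)\quad\text{for all }e,\qquad
 p_e\ge f'_{e,-}(t_e)\quad\text{for }e\in F.
\]
Let $I_e$ be the set of minimizers of $f_e(y)-p_ey$, taken over $\R$ for
$e\in F$ and over $y\ge0$ for $e\in J$. It contains $t_e$, and one evaluation
at $t_e$ determines it. The relaxed optima are exactly the solutions of $Ax=b$
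with all $x_e\in I_e$. By the invariant, one of them is nonnegative. An LP
finds such an $x$, and $(x,\pi)$ is an optimal primal--dual pair.

\subsection{Complexity}
Each iteration makes one general trial call, $O(m^3\log^2G)$ descent steps, and
one local call with $B/\varepsilon\le6\kappa G^2$. All LP matrices are built
from $A$, signs and unit entries. This gives the operation bounds.

Only $F$ passes from one iteration to the next. Each value of $\Delta$ is
computed from $t$ and a circuit of $A$. In the local solver, only the weights
pass between rounds, and each lexicographic optimum is a vertex of a model's
optimal set. Every number is therefore obtained from the input and indices of
polynomial length by a bounded number of nested oracle calls and linear
computations. The encoding bound follows, and Theorem~\ref{thm:main} is
proved.\qed

\section{Removing the dependence on the matrix}\label{sec:strong}
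Assume that every $f_e$ has order $d$. We write $a\lesssim a'$ if $a\le Ca'$
for a factor $C=2^{\poly(m,d)}$ independent of the data. We write $a\approx a'$
if this holds in both directions. Each such factor can be read off from the
proofs, so the algorithm may use it.

The examples in the introduction satisfy~\eqref{eq:order} for the following
reasons. For a convex polynomial of degree $k$, the sum of the absolute values
of the terms of $\beta(y,h)$, as a polynomial in $h$, is at most
$2^{O(k)}\beta(y,h)$. For $|y|^p$, the function $\beta(y,h)$ is comparable to
$h^2(|y|+|h|)^{p-2}$. If $\mu\le f''\le\Lambda\mu$, then $2\beta(y,h)/h^2$ lies
in $[\mu,\Lambda\mu]$.

\subsection{Gaps and level sets}
By~\eqref{eq:order}, each $f_e$ is either affine, or strictly convex with
superlinear growth. We call $e$ \emph{linear} in the first case.

One LP looks for a descent direction $h\ge0$ in $\ker A$ supported on linear
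coordinates. Such a direction certifies unboundedness. If there is none,
Farkas's lemma gives $\pi$ with $(A\T\pi)_e\le f'_e$ for all linear $e$. Each
function $f_e(y)-(A\T\pi)_ey$ is then constant or coercive on $y\ge0$. Since
projections of $P$ are closed, an optimum exists.

Using $m$ LPs, we delete the coordinates that vanish throughout $P$, and then
we delete dependent rows. It suffices to find a primal optimum, because a dual
solution is then given by a linear system of KKT inequalities.

For the analysis, fix an optimum $x^*$ and its multiplier
$\sigma^*=\nabla\Phi(x^*)-A\T\pi^*\ge0$, with $(\sigma^*)\T x^*=0$. Put
$D_e(y,z)=\beta_e(y,z-y)$ and $D(x,x')=\sum_eD_e(x_e,x'_e)$. Whenever $Ax=b$,
\begin{equation}\label{eq:gap}
 \gap(x):=\Phi(x)-\Phi(x^*)=D(x^*,x)+(\sigma^*)\T x.
\end{equation}
We also have
\begin{equation}\label{eq:triangle}
 D_e(z,z')\lesssim D_e(y,z)+D_e(y,z').
\end{equation}
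To see this, let $\ell=\max(|z-y|,|z'-y|)$. Convexity gives
\[
 D_e(z,z')\le2\ell\bigl(f'_e(y+\ell)-f'_e(y-\ell)\bigr)
 \le2\beta_e(y,2\ell)+2\beta_e(y,-2\ell),
\]
and~\eqref{eq:order} applies. The evaluation oracle provides the boxes
\[
 Q(x,\gamma)=\{x':D_e(x_e,x'_e)\le\gamma\text{ for all }e\}.
\]

For $\gamma>0$, define the \emph{widths}
\[
 U_j(\gamma)=\sup\{x_j:x\in P,\ \gap(x)\le\gamma\}.
\]
Taking convex combinations with $x^*$ shows that $U_j(\gamma)$ is positive and
nondecreasing, and that $U_j(\gamma)/\gamma$ is nonincreasing. In particular,
the set $J$ of coordinates with finite width does not depend on $\gamma$.
By~\eqref{eq:gap}, $\sigma^*$ vanishes outside $J$, and
\begin{equation}\label{eq:widths}
 x_j^*\le U_j(\gamma),\qquad\sigma_j^*U_j(\gamma)\le\gamma\qquad(j\in J).
\end{equation}

\begin{lemma}\label{lem:level}
Given $x\in P$, $\gamma>0$ with $\gap(x)\le\gamma$, and an integer $N\ge2$, we
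can compute the following in $\poly(m,d,\log N)$ operations and oracle calls:
\begin{enumerate}[label=(\alph*)]
\item the set $J$ and numbers $u_j$ with
$U_j(\gamma)\le u_j\lesssim U_j(\gamma)$;
\item a point $x'\in P$ with $\gap(x')\lesssim\gamma/N$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:gap} and~\eqref{eq:triangle}, a suitable box $Q(x,C\gamma)$
contains every feasible point of gap at most $\gamma$. So does the polyhedron
\[
 \{z\in P\cap Q(x,C\gamma):\nabla\Phi(x)\T(z-x)\le\gamma\}.
\]
All of its points have gap at most $(2+mC)\gamma$. Maximizing $z_j$ over it
gives (a).

For (b), interpolate each nonlinear $f_e$ with $N$ equal cells on the
nonnegative part $[a,a']$ of its side of the box. The error is at most
\[
 (a'-a)(f'_e(a')-f'_e(a))/N=(D_e(a,a')+D_e(a',a))/N\lesssim\gamma/N,
\]
by~\eqref{eq:triangle}. Each linear coordinate is a single piece. Apply
Proposition~\ref{prop:pieces}.
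\end{proof}

\subsection{Few scales}
A \emph{ratio} of a real matrix $R$ is the absolute value of a quotient of two
nonzero square minors, where the empty minor is $1$. Fix $c\ge1$. Call
$\varphi:(0,\infty)\to(0,\infty)$ \emph{tame} if
\[
 2^{-c}\theta\le\varphi(\theta s)/\varphi(s)\le2^c\theta^{d+1}
 \qquad(s>0,\ \theta\ge1).
\]
A number $\gamma>0$ has \emph{type} $\varphi$ if
$|\log(\gamma/\varphi(\xi))|\le c$ for some ratio $\xi$ of $R$. A \emph{scale}
is an interval $[2^i,2^{i+1})$ with $i$ an integer.

\begin{lemma}\label{lem:scales}
Let $R$ have at most $n$ rows and columns. Consider all numbers
$W=\log(\gamma/\gamma')\ge6c+2d+2$ for which $\gamma$ and $\gamma'$ have a
common tame type. They lie in at most $L=\poly(n,\log d)$ scales.
\end{lemma}
\begin{proof}
Let $\xi,\xi'$ be the corresponding ratios and put $\ell=\log(\xi/\xi')$. If
$\ell<0$, tameness would give $W\le3c$. So $\ell\ge0$ and
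$\ell-3c\le W\le(d+1)\ell+3c$. It follows that
\[
 1\le W/(2d+2)\le\ell\le2W.
\]
It therefore suffices to count the scales of the numbers $\ell\ge1$.

Each $\xi/\xi'$ equals $|p(R)/q(R)|$, where $p$ and $q$ are products of two
minors. As polynomials in at most $n^2$ entries, they have degree at most $2n$,
and integer coefficients of total absolute value at most $(n!)^2$. Choose
$K=O(n^2\log2n)$ with $2^K>M:=(2nK+1)^{n^2}$.

Take any $K$ such pairs $(p_i,q_i)$, with associated numbers $\ell_i$. The
$2^K$ products $\prod_{i\in S}p_i\prod_{i\notin S}q_i$ lie in a space of
dimension at most $M$. By Cramer's rule, they satisfy a nontrivial linear
relation with integer coefficients bounded by $Z=(n!)^{2KM}$. Evaluating at $R$
and dividing by $\prod_iq_i(R)$ gives
\[
 \sum_{S\subseteq\{1,\dots,K\}}a_S\,2^{\sum_{i\in S}\ell_i}=0,
\]
with integers $|a_S|\le Z$, not all zero.

Suppose that $\ell_1>K+\log Z$ and $\ell_{i+1}\ge2\ell_i$. Then any two
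exponents differ by at least $\ell_1$, so the largest term with $a_S\ne0$
exceeds all the others together. This is impossible. Hence fewer than $2K$
scales above $K+\log Z$ are occupied. Since $\log Z\le2^{O(K)}$, only $O(K)$
scales lie between $1$ and this threshold.
\end{proof}

Call $y\in P$ a \emph{face point} if it minimizes $\Phi$ subject to $Ax=b$ and
$x_e=0$ for all $e$ with $y_e=0$.

\begin{lemma}\label{lem:face}
From $x\in P$, a face point $y$ with $\Phi(y)\le\Phi(x)$ can be found with
$m+1$ trial calls and linear algebra. There is a fixed matrix $R$ of dimensions
$O(m)$ with the following property. For every nonoptimal face point $y$, some
ratio $\xi$ of $R$ satisfies $\gap(y)\approx\xi$, or
$\gap(y)\approx\beta_e(x_e^*,\xi)$ for a nonlinear $e$.
\end{lemma}
\begin{proof}
Consider the affine space obtained by fixing the zero coordinates of $x$. If it
has a descent direction supported on linear coordinates, follow that direction
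until a new coordinate vanishes. This must happen, because $\Phi$ is bounded
below on $P$. Otherwise, the linear part of $\Phi$ is an affine function of the
nonlinear coordinates on this space, so superlinearity gives a minimizer. Move
toward it until it is reached or a new coordinate vanishes. Repeating this
gives a face point.

Let $R$ be the matrix of the following system in $(h,x,s,\tau)$:
\[
 Ah=0,\qquad x=h+\tau x^*,\qquad s=(\sigma^*)\T x.
\]
Decompose its solution $(y-x^*,y,(\sigma^*)\T y,1)$ conformally into at most
$m+1$ circuits. One of them has $\tau\ge1/(m+1)$. Rescale it to $(h',x',s',1)$.
The absolute values of its nonzero entries are ratios of $R$. Moreover,
\[
 |h'_e|\le(m+1)|y_e-x_e^*|,\qquad 0\le s'\le(m+1)(\sigma^*)\T y,
\]
and $x'$ is a solution of $Ax=b$ that vanishes wherever $y$ does.
By~\eqref{eq:gap} and~\eqref{eq:order},
\[
 \gap(y)\le\gap(x')=\sum_e\beta_e(x_e^*,h'_e)+s'\lesssim\gap(y).
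\]
Take the largest term. The sign of $h'_e$ is immaterial by~\eqref{eq:order}.
\end{proof}

\subsection{Estimating the gap}
\begin{lemma}\label{lem:estimate}
Given $x\in P$, we can either certify that $x$ is optimal or compute $\gamma$
with $\gap(x)\le\gamma\lesssim\gap(x)$, using $\poly(m,d)$ operations and
oracle calls.
\end{lemma}
\begin{proof}
One LP tests the KKT conditions, so assume that $\gamma_0=\gap(x)>0$. For
$\gamma>0$, let
\[
 V(\gamma)=\max\{\nabla\Phi(x)\T(x-z):z\in P\cap Q(x,\gamma)\}.
\]
The objective equals $\Phi(x)-\Phi(z)+D(x,z)$, so
$V(\gamma)\le\gamma_0+m\gamma$. If $\gamma\ge\gamma_0$,
then~\eqref{eq:order} shows that shrinking $z-x$ by the factor
$(2^d\gamma/\gamma_0)^{d/(d+1)}$ puts $z$ in $Q(x,\gamma_0)$. Hence
\begin{equation}\label{eq:contract}
 V(\gamma)\le(m+1)\gamma_0(2^d\gamma/\gamma_0)^{d/(d+1)}
 \qquad(\gamma\ge\gamma_0).
\end{equation}

Take a basic optimal dual solution $\pi$ of this LP, and put
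$p=A\T\pi-\nabla\Phi(x)$. The vector $p$ vanishes on a column basis. So each
nonzero $|p_e|$ is a ratio of the matrix $R_x$ obtained by appending the row
$\nabla\Phi(x)\T$ to $A$. Duality gives $V(\gamma)=\sum_ev_e$, where
\[
 v_e=\max\{p_eh:h\ge-x_e,\ \beta_e(x_e,h)\le\gamma\}\ge0.
\]
Use the evaluation oracle to compute
\[
 \eta_e=\max\{p_eh:h\ge-x_e,\ \beta_e(x_e,h)\le p_eh\},\qquad
 \gamma'=m\max_e\eta_e.
\]
These are finite, since $p_e\le0$ for linear $e$. The number $\gamma'$ has
three properties.

First, $\gamma'\ge\gamma_0$. Indeed, with $h=x^*-x$,
\[
 \gamma_0=\sum_e\bigl(p_eh_e-\beta_e(x_e,h_e)\bigr)\le\sum_e\eta_e.
\]

Second, $V(\gamma)<\gamma$ implies $\gamma'\le mV(\gamma)$. Let $h$ attain
$\eta_e$. If $\beta_e(x_e,h)>\gamma$, scaling $h$ by $\gamma/\beta_e(x_e,h)$
would give $v_e\ge\gamma$. So $h$ is feasible for $v_e$, and $\eta_e\le v_e$.

Third, $\gamma'$ has one of at most $3m$ tame types for $R_x$, with
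$c=d^2+\log m$. A nonzero $\eta_e$ equals either $x_e|p_e|$ or
$\varphi_e^\pm(|p_e|)$. Here $\varphi^\pm_e(s)=sh$, where $h>0$ solves
$\beta_e(x_e,\pm h)=sh$. By~\eqref{eq:order}, multiplying $s$ by $\theta\ge1$
multiplies $h$ by a factor between $1$ and $(2^d\theta)^d$. This gives
tameness.

Start with $\gamma=1$ and iterate $\gamma\mapsto\gamma'$. After the first step,
$\ell=\log(\gamma/\gamma_0)$ is nonnegative. While $\ell$ exceeds a suitable
threshold $c_1=\poly(m,d)$, the second property and~\eqref{eq:contract} reduce
it by a factor $1-1/(2d+2)$. Keep every $(4d+4)$th iterate, so that $\ell$
falls by a factor of at least four each time.

Any $3m+1$ consecutive kept iterates contain two of the same type. The
logarithm of their quotient lies in $[3\ell/4,\ell]$, where $\ell$ belongs to
the earlier one. Disjoint blocks of iterates give different scales. Taking
$c_1\ge2(6c+2d+2)$, Lemma~\ref{lem:scales} shows that $\ell\le c_1$ occurs
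within $O(dmL)$ steps. Run that many steps and return the smallest $\gamma'$
found.
\end{proof}

\subsection{Extrapolation}
A \emph{guess} consists of positive numbers $\hat\gamma$ and
$(\hat u_j)_{j\in J}$. It is \emph{valid} if $x^*_j\le\hat u_j$ and
$\sigma_j^*\hat u_j\le\hat\gamma$ for all $j\in J$.

\begin{lemma}\label{lem:guess}
From a valid guess, one trial call and one LP give $\hat x\in P$ with
$\gap(\hat x)\lesssim\hat\gamma$.
\end{lemma}
\begin{proof}
Let $y$ minimize $\Phi(x)+\hat\gamma\sum_{j\in J}(x_j/\hat u_j)^2$ subject to
$Ax=b$. By~\eqref{eq:gap}, on this affine space the objective is a coercive
function of the nonlinear coordinates and those in $J$, so $y$ exists.
Comparison with $x^*$ gives
\[
 D(x^*,y)+\sum_{j\in J}\bigl(\sigma_j^*y_j+\hat\gamma(y_j/\hat u_j)^2\bigr)
 \le m\hat\gamma.
\]
Each term of the sum is at least $-\hat\gamma/4$. So
$D(x^*,y)\le2m\hat\gamma$, and~\eqref{eq:triangle} puts $x^*$ in a suitable box
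$Q(y,C\hat\gamma)$.

Let $\hat x$ minimize $\nabla\Phi(y)\T x$ over $P\cap Q(y,C\hat\gamma)$. This
LP is bounded, since its objective differs from $\Phi$ by a bounded amount on
the box. Then
\[
 \Phi(\hat x)\le\Phi(y)+\nabla\Phi(y)\T(x^*-y)+mC\hat\gamma
 \le\Phi(x^*)+mC\hat\gamma.\qedhere
\]
\end{proof}

The algorithm starts at any face point $x^0$ and repeats the following steps
for $k=0,1,\dots$
\begin{enumerate}
\item Apply Lemma~\ref{lem:estimate} to $x^k$. Stop if it is optimal, and
otherwise let $\gamma_k$ be the estimate. Compute widths $u^k$ at level
$\gamma_k$ by Lemma~\ref{lem:level}(a).
\item Obtain one candidate point from Lemma~\ref{lem:level}(b), with $N$ as
specified below.
\item For every $i<k$, run the procedure of Lemma~\ref{lem:guess} on
\[
 \hat u_j=u_j^k\Bigl(\frac{u_j^k}{u_j^i}\Bigr)^5\frac{\gamma_i}{\gamma_k},
 \qquad\hat\gamma=\gamma_k\Bigl(\frac{\gamma_k}{\gamma_i}\Bigr)^3.
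\]
Each feasible point produced is a further candidate.
\item Apply Lemma~\ref{lem:face} to the best candidate to obtain $x^{k+1}$.
\end{enumerate}

\subsection{Complexity}
Consider the indices at which the algorithm has not stopped, and put
$t_k=-\log\gamma_k$. Choose $c=\poly(m,d)$ large enough for three statements
to hold:
\begin{itemize}
\item $U_j(\gamma_k)\le u_j^k\le2^cU_j(\gamma_k)$ for $j\in J$;
\item a valid guess in step~3 gives $\gamma_{k+1}\le2^c\hat\gamma$;
\item each $\gamma_k$ has one of at most $m+1$ tame types for the matrix $R$ of
Lemma~\ref{lem:face}.
\end{itemize}
Then choose $N=2^{\poly(m,d)}$ so that step~2 ensures
\[
 g_k:=t_{k+1}-t_k\ge12c+2d+2.
\]
For $j\in J$, define the potential
\[
 \rho_j(k)=\begin{cases}
 \log\bigl(U_j(\gamma_k)/x_j^*\bigr),&x_j^*>0,\\
 \log\bigl(\gamma_k/(\sigma_j^*U_j(\gamma_k))\bigr),&\sigma_j^*>0.
 \end{cases}
\]
Coordinates with $x_j^*=\sigma_j^*=0$ never make a guess invalid and are
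ignored. By~\eqref{eq:widths} and the monotonicity of the widths, $\rho_j$ is
nonnegative and nonincreasing. For $i<k$, it drops by at most $W=t_k-t_i$
between $i$ and $k$.

If the guess for $(i,k)$ is valid, then $g_k\ge3W-c\ge2W$. To analyze an
invalid guess, put $s_j^k=\gamma_k/u_j^k$ and note the symmetric formula
\[
 \hat\gamma/\hat u_j=s_j^k(s_j^k/s_j^i)^5\gamma_i/\gamma_k.
\]
The logarithm of $\hat u_j/x_j^*$, or of $\hat\gamma/(\hat u_j\sigma_j^*)$ in
the second case, is thus at least
\[
 \rho_j(k)+W-5(\rho_j(i)-\rho_j(k))-6c.
\]
Since $W\ge12c$, an invalid guess yields a coordinate $j$ with
\begin{equation}\label{eq:charge}
 \rho_j(i)-\rho_j(k)>W/10,\qquad\rho_j(k)<5W.
\end{equation}

Call $k\ge1$ \emph{slow} if $g_k<2g_{k-1}$. Divide the slow indices, in order,
into blocks of $m+2$. Each full block contains $i<k$ of the same type, so
$W=t_k-t_i$ lies in one of the $L$ scales of Lemma~\ref{lem:scales}. Since
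$g_k<2g_{k-1}\le2W$, the guess for $(i,k)$ is invalid and~\eqref{eq:charge}
holds.

Fix $j$ and a scale $[w,2w)$. After the first block charged to them,
$\rho_j<10w$, and each later such block lowers $\rho_j$ by more than $w/10$. So
at most $101$ blocks are charged to this pair. There are therefore $O(m^2L)$
slow indices.

Along a run of consecutive indices that are not slow, $g_k$ at least doubles at
every step. For $i<k$ in the run, we then have $t_k-t_i\in[g_{k-1},2g_{k-1})$.
Each block of $m+2$ indices in the run contains a pair of the same type, and
different blocks give different scales. So a run has length $O(mL)$.

The algorithm thus stops after $O(m^3L^2)$ iterations, each of polynomial cost.
This proves Theorem~\ref{thm:strong}.\qed

\section{Continuous multicommodity congestion}\label{sec:flow}
In a directed graph with incidence matrix $M$, commodity $k$ has a flow
$x^k\ge0$ with $Mx^k=b^k$. The total flow $y_e=\sum_kx_e^k$ on an arc may be
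subject to a capacity. The cost is
\[
 \sum_e\psi_e(y_e)+\sum_{k,e}c_e^kx_e^k,
\]
where the $\psi_e$ are convex. Let $n$ be the number of commodities times the
size of the graph.

\begin{corollary}\label{cor:flow}
The following bounds hold for all demands and cost functions.
\begin{enumerate}[label=(\alph*)]
\item With the evaluation and trial oracles, the problem can be solved exactly
in $\poly(n)$ operations and calls.
\item If each $\psi_e$ has at most $N$ quadratic pieces, it can be solved
exactly in $\poly(n,\log N)$ operations and piece queries.
\item If every arc has capacity at most $B$, a flow within $\varepsilon\le B$
of an optimal flow in every coordinate can be found with
$\poly(n,\log(2B/\varepsilon))$ operations and values of the $\psi_e$.
\end{enumerate}
\end{corollary}
\begin{proof}
As in~\cite{CLM}, treat the totals $y_e$ and the capacity slacks as variables.
The objective becomes separable, and the equality matrix has $O(n)$ rows and
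columns with entries in $\{0,\pm1\}$. Hence $\log\kappa=O(n\log n)$. In (c),
every variable lies in $[0,B]$. Apply Theorems~\ref{thm:main}
and~\ref{thm:notrial}.
\end{proof}

In particular, (c) approximates Wardrop equilibrium flows for arbitrary
continuous, nonnegative, nondecreasing latencies. One takes $\psi_e$ to be the
integral of the latency and $B$ to be the total demand.

\section{Discussion}\label{sec:discussion}
The main open question is whether the trial oracle permits a $\poly(r,m)$ bound
for all convex summands. Theorem~\ref{thm:main} uses $\kappa$ in the grid of
the local solver and in Lemma~\ref{lem:newton}. Theorem~\ref{thm:strong} uses
the growth condition to ensure that constant changes in a displacement cause
controlled changes in the objective. This fails for functions such as $e^y$.
By Theorem~\ref{thm:notrial}(c), a positive answer cannot come from improving
the evaluation-only local solver alone.

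It would also be useful to extend the exact algorithms to summands with
restricted domains, such as logarithmic utilities and entropy.

\end{document}
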